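\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rate}{\operatorname{rate}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\edet}{e^{\mathrm{det}}}
\newcommand{\eran}{e^{\mathrm{ran}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\LARGE The Gain of Randomization for\\[4pt] Non-Adaptive Linear Measurements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When a linear operator is approximated on a convex set from $n$ non-adaptive linear measurements, drawing the measurements at random can improve the polynomial rate of convergence. The largest possible improvement was known to lie between $1/2$ and $1$, and Krieg, Novak and Ullrich asked for its value. We show that the value is $1$, and we determine the largest improvement at every randomized rate $\alpha$: it is $\alpha$ for $\alpha\le 1$, and it drops to $1/2$ for $\alpha>1$. The extremal examples come from sketching with stable laws. For each $\alpha<1$, they have randomized error $O(n^{-\alpha})$ and deterministic error of order $(\log n)^{-\alpha}$, which is the widest gap possible. The upper bounds rest on two general inequalities. The first extends Carl's entropy inequality to random measurements. The second is a sharp converse to Carl's inequality: in any Banach space, entropy numbers of order $n^{-\alpha}$ with $\alpha>1$ force the Gelfand and Kolmogorov widths of a symmetric convex set to be $O(n^{1/2-\alpha})$. The previous general bound was $O(n^{1-\alpha})$.
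\end{abstract}

\section{Introduction}
Many recovery problems have the following form. We are given a bounded linear operator $S:X\to Y$ between real Banach spaces, and a non-empty bounded convex set $F\subset X$. For an unknown $x\in F$, we must approximate $Sx$ from the data
\begin{equation}\label{model}
y=Ax,
\end{equation}
where $A:X\to\R^n$ is a bounded linear map of our choice. The whole map is chosen before any data are seen, so the measurements are \emph{non-adaptive}. Allowing any decoding rule $\delta:\R^n\to Y$, the minimal errors are
\begin{equation}\label{errors}
\edet_n:=\inf_{A,\delta}\,\sup_{x\in F}\|Sx-\delta(Ax)\|,\qquad
\eran_n:=\inf_{(A_\omega,\delta_\omega)}\,\sup_{x\in F}\E\|Sx-\delta_\omega(A_\omega x)\|.
\end{equation}
In the second infimum, the measurements and the rule depend on a random seed $\omega$. As usual, the error is required to be jointly measurable in $(\omega,x)$. We need this only for $x$ in finite-dimensional polytopes. This paper determines how much faster $\eran_n$ can decay than $\edet_n$.

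\subsection{Motivations and the role of randomization}
There are three reasons for comparing the errors in~\eqref{errors}.
\begin{itemize}
\item {\bf Sketching.} A linear sketch of a data stream is a map of the form~\eqref{model}. A random sketch works for each fixed input, while a deterministic sketch works for all inputs at once. The comparison gives the price of the stronger guarantee.
\item {\bf Information-based complexity.} Krieg, Novak and Ullrich~\cite{KNU} studied the separate effects of adaption and randomization, and posed the maximal gain of non-adaptive randomization as an open problem. The survey~\cite{KU} singles it out as the one comparison in its discussion that is still unresolved.
\item {\bf Widths of convex sets.} Up to a factor of two, $\edet_n$ is a Gelfand width. The comparison tells us what a random algorithm implies about these widths.
\end{itemize}

\subsection{A measure of the gain}
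For a bounded non-negative sequence $e=(e_n)$, define
$$\rate(e):=\sup\{\beta\ge0:\ e_n=O(n^{-\beta})\}.$$
The open problem asks for the largest value of $\rate(\eran)-\rate(\edet)$. We consider a finer quantity. For $0<\alpha<\infty$, let $\gain(\alpha)$ be the supremum of $\alpha-\rate(\edet)$ over all problems $(S,F)$ with $\rate(\eran)=\alpha$. Our main result is that
\begin{equation}\label{answer}
\gain(\alpha)=\begin{cases}\alpha,&0<\alpha\le1,\\ 1/2,&\alpha>1.\end{cases}
\end{equation}
Thus a randomized rate of $1$ is compatible with a deterministic rate of $0$, but any randomized rate above $1$ forces a deterministic rate above $1/2$.

Our starting point is the work of Lopes~\cite{Lopes} on estimating $\|x\|_1^2/\|x\|_2^2$. It observes that measurements drawn from stable laws have an accuracy that does not depend on the dimension, whereas every fixed matrix confuses a spike with a dense vector. We apply this contrast to the recovery of $x$ itself, with a stability index $q$ slightly larger than $1$. In high dimensions, the dense vector that hides a spike then has bounded $\ell_q$ norm, while a stable sketch still recovers each coordinate with error close to $1/n$.

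\subsection{Related work.}
Math\'e~\cite{Mathe} and Heinrich~\cite{Heinrich} found a gain of $1/2$ for Sobolev embeddings. The best general upper bound is $\edet_{2n-1}\le27n\,\eran_n$, due to Krieg, Novak and Ullrich~\cite{KNU2}, which limits the gain to $1$. That bound also covers adaptive random algorithms, and for those its order is attained~\cite{KW1}. The examples in~\cite{KW1} are hard for non-adaptive algorithms, so they do not decide the present question. A gap of nearly $n$ for non-adaptive algorithms was recently found for optimization~\cite{Krieg}, which is a nonlinear problem.

Carl's inequality~\cite{Carl} says that polynomial decay of widths implies the same decay of entropy numbers. For random non-adaptive measurements, Kunsch, Novak and Wnuk~\cite{KNW} proved the qualitative statement that non-compact operators cannot be approximated. In the converse direction, sharp results are classical when $Y$ is a Hilbert space~\cite{PTJ,Pisier}. In general spaces, the Gelfand and Kolmogorov numbers are at most $O(n)$ times the entropy numbers~\cite[12.3.2]{Pietsch}, and Ullrich~\cite{Ullrich} recently extended this to approximation numbers. Closest in spirit to our proof is the work of Dadush, Nikolov, Talwar and Tomczak-Jaegermann~\cite{DNTT}. They control an optimal factorization through Hilbert space by volumes, at the cost of logarithms of the dimension.

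\subsection{Our contributions.}
We prove~\eqref{answer}, which settles the open problem for convex sets and for symmetric convex sets. This raises the known lower bound on the maximal gain from $1/2$ to $1$, and it lowers the known upper bound from $1$ to $1/2$ for every $\alpha>1$. The second improvement is the harder one. It comes from a converse to Carl's inequality that makes no assumption on the spaces.

Section~\ref{sec:entropy} shows that recovery from random measurements requires small entropy. Section~\ref{sec:stable} constructs the extremal examples. Section~\ref{sec:det} shows that small entropy yields good deterministic measurements, and Section~\ref{sec:gain} combines these results. The proofs are in the appendix.

\paragraph{Notation.}
The letters $c,C$ denote positive absolute constants, and $C_\alpha$ denotes a constant depending only on $\alpha$. We write $a\lesssim b$ for $a\le C_\alpha b$. The unit ball of $X$ is $B_X$, and $|\cdot|$ is the Euclidean norm of a vector. For a set $K\subset Y$ and $m\ge0$, the entropy number $\ve_m(K)$ is the infimum of all $\ve$ such that $K$ is covered by $2^m$ sets of diameter at most $\ve$. This is within a factor of two of the definition by balls. The Kolmogorov width $d_n(K)$ is the infimum of $\sup_{y\in K}\dist(y,Z)$ over subspaces $Z$ of dimension at most $n$. The approximation number $a_n(S)$ is the distance from $S$ to the operators of rank at most $n$.

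\section{Recovery conditions in terms of entropy}\label{sec:entropy}
A real measurement can carry arbitrarily many bits, so a direct counting argument does not limit what $n$ measurements can recover. On a convex set, however, entropy is an obstruction.

\begin{theorem}\label{thm:entropy}
Let $\alpha>0$, and suppose that $\eran_n\le(n+1)^{-\alpha}$ for all $n\ge0$. Then
$$\ve_m\big(S(F-F)\big)\lesssim(m+1)^{-\alpha}\qquad\text{for all }m\ge0.$$
\end{theorem}

\paragraph{Remarks.} No logarithm is lost, and the decoder need not be continuous. The proof stacks many signals at geometrically decreasing scales inside one input. This device was used by Do Ba, Indyk, Price and Woodruff~\cite{DIPW} for sparse recovery.

\section{Recovery results for random measurements}\label{sec:stable}

\subsection{Stable sketches}
Call a random variable $Z$ \emph{standard $q$-stable} if its characteristic function is $\exp(-|t|^q)$. The sketches of Indyk~\cite{Indyk} and Lopes~\cite{Lopes} rely on the following property, which follows by multiplying characteristic functions.

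\begin{fact}\label{fact}
If $a\in\R^p$ has independent standard $q$-stable entries, then $\ip{a}{x}$ has the law of $\|x\|_qZ$.
\end{fact}

For $q<2$, the largest of $k$ independent stable variables has size about $k^{1/q}$. A row with such an entry in column $i$ magnifies $x_i$ by this factor. By Fact~\ref{fact}, the other coordinates contribute only about $\|x\|_q$, whatever the dimension.

\subsection{Recovery procedure}
Let $A\in\R^{n\times p}$ have independent standard $q$-stable entries, and let $y=Ax$. For each coordinate $i$, let $R_i$ be the smallest odd integer with $R_i\ge8\log_2(i+1)$. If $R_i>n$, put $\widehat x_i=0$. Otherwise, fix $R_i$ disjoint groups of $k_i=\lfloor n/R_i\rfloor$ rows. In each group, select the row $j$ that maximizes $|A_{ji}|$, and form the ratio $y_j/A_{ji}$. Let $\widehat x_i$ be the median of these $R_i$ ratios.

\begin{proposition}\label{prop:sketch}
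Let $q\in[1,3/2]$ and $n,p\ge1$, and put $b_i:=\min\{1,(\log(i+1)/n)^{1/q}\}$. Then every $x\in\R^p$ satisfies
$$\E\max_{i\le p}\frac{|\widehat x_i-x_i|}{b_i}\le C\|x\|_q.$$
\end{proposition}

\paragraph{Remarks.} Ratios of this kind appear in work of Li and Zhang~\cite{LZ}. With $\log p$ in place of $\log(i+1)$, the same order of error is known from CountSketch~\cite{CCF,KW2}. The stable sketch is convenient here because one set of rows can be grouped differently for each coordinate.

\subsection{Separation from deterministic measurements}
\begin{theorem}\label{thm:examples}
For each $\alpha>0$, there is an operator $S:X\to\ell_\infty$ for which the following bounds hold with $F=B_X$ and all $n\ge2$.
\begin{enumerate}[(i)]
\item If $\alpha<1$, then $\eran_n\lesssim n^{-\alpha}$ and $\edet_n\gtrsim(\log n)^{-\alpha}$.
\item If $\alpha=1$, then $\eran_n\lesssim n^{-1}2^{\sqrt{\log_2(n+1)}}$ and $\edet_n\gtrsim(\log n)^{-6}$.
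\item If $\alpha>1$, then $\eran_n\lesssim n^{-\alpha}\log n$ and $\edet_n\gtrsim n^{1/2-\alpha}$.
\end{enumerate}
\end{theorem}

\paragraph{Remarks.} In (i), the operator multiplies the $i$th coordinate of $x\in\ell_q$ by $(\log(i+1))^{-\alpha}$. Accuracy $\ve$ then takes $O(\ve^{-1/\alpha})$ random measurements, but $\exp(\Omega(\ve^{-1/\alpha}))$ deterministic ones. The finite-dimensional estimates behind the theorem are variants of known ones. The gain beyond $1/2$ comes from choosing $q$ close to $1$, but not equal to it. Part (iii) exhibits the familiar gain of $1/2$, and is included to show that the next theorem is sharp.

\section{Deterministic measurements from entropy}\label{sec:det}
We now show that the behavior in parts (i) and (ii) of Theorem~\ref{thm:examples} is impossible for $\alpha>1$.

Informally, we seek one Euclidean structure in which both the set of signals and the dual unit ball of $Y$ look small to a Gaussian vector. We start with tiny copies of the two sets and inflate them in short steps. At each step, every direction is assigned to one of the two sets, and only that set is stretched in that direction. A step is costly only if there are many directions in which both sets are already large. Such directions produce a large packing, which the entropy assumption forbids.

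\begin{theorem}\label{thm:converse}
Let $\alpha>0$ and $K=S(F-F)$. Suppose that $\ve_m(K)\le(m+1)^{-\alpha}$ for all $m\ge0$. Then the following hold for all $n\ge2$.
\begin{enumerate}[(i)]
\item $\edet_n\lesssim(\log n)^{-\alpha}$.
\item If $\alpha>1$, then $\edet_n\lesssim n^{1/2-\alpha}$ and $d_n(K)\lesssim n^{1/2-\alpha}$.
\item If $\alpha>1$ and $F=B_X$, then $a_n(S)\lesssim n^{1/2-\alpha}\log n$.
\end{enumerate}
\end{theorem}

\paragraph{Remarks.} Part (i) is elementary. Parts (ii) and (iii) improve the order $n^{1-\alpha}$ given by~\cite{Pietsch,Ullrich}. The bound on $\edet_n$ in (ii) is sharp up to a constant, because the diagonal operator used for Theorem~\ref{thm:examples}(iii) has entropy numbers of order $n^{-\alpha}$~\cite{CarlDiag}. By Theorems~\ref{thm:entropy} and~\ref{thm:examples}(i), no polynomial decay of $\edet_n$ can be guaranteed when $\alpha<1$.

\section{The maximal gain}\label{sec:gain}
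\begin{theorem}\label{thm:gain}
If $\alpha>0$ and $\eran_n\le(n+1)^{-\alpha}$ for all $n\ge0$, then conclusions (i)--(iii) of Theorem~\ref{thm:converse} hold. Moreover, $\gain(\alpha)$ is given by~\eqref{answer}, and for each $\alpha$ the supremum is attained by a problem with $F=B_X$. In particular, the maximal gain of non-adaptive randomization is $1$.
\end{theorem}

\paragraph{Remarks.} On unit balls with $\alpha>1$, the rate $\alpha-1/2$ is already reached by \emph{linear} deterministic algorithms. For $\alpha<1$, the bound $(\log n)^{-\alpha}$ is sharp up to a constant. Two finer questions are not settled here. For $\alpha>1$, a logarithmic factor separates the upper bound from the example. At $\alpha=1$, the example has error $n^{-1+o(1)}$, and we do not determine the worst deterministic error under the stronger assumption $\eran_n=O(1/n)$. Neither question affects~\eqref{answer}.

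\section{Appendix}
The results are proved in the order in which they were stated.

\subsection{Proof of Theorem~\ref{thm:entropy}.}
The main step is a bound on local packings.

\begin{lemma}\label{lem:packing}
Suppose that $x_1,\dots,x_N\in F$ satisfy $\ve<\|Sx_i-Sx_j\|\le4\ve$ for $i\ne j$. If $\eran_n<\ve/16$, then $N\le4\cdot256^n$.
\end{lemma}

\begin{proof}
Assume $N\ge2$, and let $D$ be the convex hull of the $x_i$. Identify its affine hull with a Euclidean space. Let $z_0$ be uniform on $D$, and let $I_1,I_2,\dots$ be uniform on $\{1,\dots,N\}$, all independent. Define
$$z_j=\tfrac{15}{16}x_{I_j}+\tfrac1{16}z_{j-1},\qquad D_i=\tfrac{15}{16}x_i+\tfrac1{16}D.$$
Then $z_j\in D_{I_j}\subset D\subset F$. Also, $\|Sz-Sx_i\|\le\ve/4$ for $z\in D_i$.

Fix $\ell\ge1$, and let $\mu$ be the average of the laws of $z_1,\dots,z_\ell$. By Fubini's theorem, some realization $(A,\delta)$ of a random algorithm has $\mu$-average error below $\ve/16$. By Markov's inequality and inner regularity, there is a compact $G\subset D$ with $\mu(G)\ge1/2$ on which the error is at most $\ve/4$. The compact sets $A(G\cap D_i)$ are pairwise disjoint, since a common point would give $\|Sx_i-Sx_{i'}\|\le\ve$. Hence $I_j$ can be decoded from $Az_j$ whenever $z_j\in G$. Fano's inequality gives
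\begin{equation}\label{fano}
\frac1\ell\sum_{j=1}^\ell \mathcal I(I_j;Az_j)\ge\tfrac12\log N-\log2,
\end{equation}
where $\mathcal I$ denotes mutual information.

On the affine hull of $D$, replace $A$ by the orthogonal projection with the same fibers. This preserves the mutual information. Let $d\le n$ be its rank. If $d=0$, then~\eqref{fano} gives $N\le4$. Otherwise, each $Az_j$ has a bounded density on $AD$, and so it has a finite differential entropy $h_j$. The recursion for $z_j$ implies
$$\mathcal I(I_j;Az_j)=h_j-h_{j-1}+d\log16.$$
The density of $Az_0$ and the volume of $AD$ are both bounded by a constant $C_D$ that depends only on $D$. Therefore $h_\ell-h_0\le2\log C_D$, and the left side of~\eqref{fano} is at most $n\log16+2\ell^{-1}\log C_D$. Now let $\ell\to\infty$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:entropy}.}
Let $\mathcal N(\ve)$ be the least number of sets of diameter at most $\ve$ that cover $S(F)$. Since $\eran_0\le1$, we have $\mathcal N(\ve)=1$ for $\ve\ge2$. For $\ve\le1$, apply Lemma~\ref{lem:packing} with $n=\lfloor(16/\ve)^{1/\alpha}\rfloor$. Taking a maximal $\ve$-separated subset of each piece of $S(F)$ of diameter at most $4\ve$, we obtain
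$$\mathcal N(2\ve)\le4\cdot256^n\,\mathcal N(4\ve).$$
Summing the logarithms over dyadic scales gives $\log\mathcal N(\ve)\lesssim\ve^{-1/\alpha}$. Finally, $S(F-F)$ has diameter at most $4$, and it is covered by $\mathcal N(\ve)^2$ sets of diameter at most $2\ve$. \qed

\subsection{Proof of Proposition~\ref{prop:sketch}.}
We first record bounds on $Z$ that are uniform in $q\in[1,3/2]$. By Fourier inversion, its density is at most $\Gamma(1+1/q)/\pi\le1/\pi$. The truncation inequality $\P(|Z|>2/t)\le t^{-1}\int_{-t}^t(1-e^{-|s|^q})\,ds$ gives
$$\P(|Z|>v)\le3v^{-q},\qquad\text{and hence}\qquad \E[Z^2;|Z|\le v]\le12v^{2-q}.$$
For $v\ge1$ and $b=24^{-2}$, it follows that
$$12b^2v^{-q}\le\tfrac12(b/v)^q\le\E[1-\cos(bZ/v)]\le6b^2v^{-q}+2\P(|Z|>v).$$
Thus $\P(|Z|>v)\ge cv^{-q}$ for $v\ge1$.

Assume $\|x\|_q=1$, and consider one group of $k=k_i$ rows. The selected row depends only on column $i$. By Fact~\ref{fact}, the absolute error of its ratio is stochastically dominated by $|Z|/W$, where $W$ is the maximum of $k$ further independent copies of $|Z|$. Let $u\ge1$ and $v=k^{1/q}/\sqrt u$. If $v\ge1$, then $\P(W<v)\le\exp(-cu^{q/2})$. If $v<1$, then
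$$\P(W<v)\le(2v/\pi)^k\le k(2/\pi)^ku^{-1/2}.$$
Since also $\P(|Z|>\sqrt u)\le3u^{-1/2}$, the ratio has error above $uk^{-1/q}$ with probability at most $Cu^{-1/2}$.

The groups are independent, and the median fails only if at least half of them fail. So there is an absolute constant $u_0\ge1$ such that, for $u\ge2u_0$,
$$\P\big(|\widehat x_i-x_i|>uk_i^{-1/q}\big)\le(u_0/u)^{R_i/4}\le4(u_0/u)^2(i+1)^{-2}.$$
Sum over $i$, integrate over $u$, and use $k_i^{-1/q}\le Cb_i$. This handles all coordinates with $R_i\le n$. For the others, $b_i\ge c$ and $|\widehat x_i-x_i|\le1$. \qed

\subsection{Proof of Theorem~\ref{thm:examples}.}
The next lemma plays the role of Lemma~1 in~\cite{Lopes}. Its proof is the classical trace argument, used for example in~\cite{CDD}.

\begin{lemma}\label{lem:kernel}
Let $p\ge2n$ and $q\in[1,2]$. The kernel of every $A\in\R^{n\times p}$ contains a vector $x$ with $\|x\|_\infty\ge1/2$ and $\|x\|_q\le1+\sqrt n\,p^{1/q-1}$.
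\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto the row space. Since $\tr P\le n$, some coordinate vector $u$ has $\ip{u}{Pu}=|Pu|^2\le n/p$. Take $x=u-Pu$, and use $\|Pu\|_q\le p^{1/q-1/2}|Pu|$.
\end{proof}

Let $q\in[1,3/2]$, and let $S:\ell_q\to\ell_\infty$ be diagonal with positive non-increasing entries $\sigma_i$. Measure the first $n$ coordinates exactly, sketch the first $\lceil \exp(n)\rceil$ coordinates with $n$ further rows, and estimate the rest by zero. Proposition~\ref{prop:sketch} gives
\begin{equation}\label{diagup}
\eran_{2n}\le C\sup_{i>n}\ \sigma_i\min\{1,(\log(i+1)/n)^{1/q}\}.
\end{equation}
On the other hand, apply Lemma~\ref{lem:kernel} to the first $p$ coordinates. The inputs $\pm x/\|x\|_q$ produce the same data, so
\begin{equation}\label{diaglow}
\edet_n\ge\frac{\sigma_p}{2+2\sqrt n\,p^{1/q-1}}\qquad\text{for all }p\ge2n.
\end{equation}

For (i), take $q=\min\{3/2,1/\alpha\}>1$ and $\sigma_i=(\log(i+1))^{-\alpha}$. Since $\min\{1,u^{1/q}\}\le u^\alpha$, the bound~\eqref{diagup} is at most $Cn^{-\alpha}$. With $p=\lceil(2n)^{q/(2q-2)}\rceil$, the bound~\eqref{diaglow} is at least $\sigma_p/4\gtrsim(\log n)^{-\alpha}$. For (iii), use the same two bounds with $q=1$, $\sigma_i=i^{1-\alpha}$ and $p=2n$.

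For (ii), put $q_j=j/(j-1)$ and $p_j=2^{j^2}$ for $j\ge3$. Let $X$ be the $\ell_1$-sum of the spaces $\ell_{q_j}^{p_j}$, and let $S:X\to\ell_\infty$ multiply the $j$th block by $j^{-6}$. If $n\le4^j$, then Lemma~\ref{lem:kernel} on this block gives $\edet_n\ge j^{-6}/4$. This proves the lower bound.

With $k$ random measurements, a vector in the unit ball of block $j$ can be recovered exactly if $k\ge p_j$. If $0\le k<p_j$, then $j\ge\sqrt{\log_2(k+1)}$. By Proposition~\ref{prop:sketch}, or trivially if $k=0$, the expected $\ell_\infty$ error is then at most
$$Cj^2(k+1)^{-1+1/j}\le Cj^2(k+1)^{-1}2^{\sqrt{\log_2(k+1)}}.$$
Assign $\lfloor n/j^2\rfloor$ measurements to block $j$. This uses at most $n$ in total, and the expected error is at most $C\sum_jj^{-6}j^4\,n^{-1}2^{\sqrt{\log_2(n+1)}}$. \qed

\subsection{Proof of Theorem~\ref{thm:converse}.}
Most of the argument takes place in $\R^p$, and no constant will depend on $p$. A \emph{body} is a compact convex set $K=-K$, possibly with empty interior. With $g$ a standard Gaussian vector, we write
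$$h_K(y)=\max_{x\in K}\ip xy,\qquad w(K)=\E h_K(g),\qquad\rad(K)=\max_{x\in K}|x|.$$
We let $\ve_m(K,T)$ be the entropy number of $K$ in the seminorm $h_T$. The orthogonal projection onto $E$ is $P_E$, and $s_1\ge s_2\ge\cdots$ denote singular values. We use the following standard results.
\begin{enumerate}[(T1)]
\item If $a,a'$ are centered Gaussian vectors with $\operatorname{Cov}a\preceq\operatorname{Cov}a'$, then $\E f(a)\le\E f(a')$ for convex $f$. This follows from Jensen's inequality.
\item For positive semidefinite matrices $B$ and $B'$,
$$\tfrac12\Big(\tr B+\tr B'-\sum_ks_k(B-B')\Big)\le\sum_ks_k(B^{1/2}B'^{1/2})\le\sum_ks_k(BB')^{1/2}.$$
The first inequality follows from that of Powers and St{\o}rmer~\cite{PS}, and the second is due to Araki~\cite{Araki}.
\item For each body $K$ and $k\ge1$, some subspace $E$ of codimension at most $k$ has $\rad(K\cap E)\le Cw(K)/\sqrt k$~\cite{PTJ}.
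\item In a finite-dimensional normed space, every subspace of codimension $k$ is the range of a projection of norm at most $1+\sqrt k$. This is the dual form of the Kadec--Snobar theorem~\cite{KS}.
\item For bodies $K,T$ and a standard Gaussian matrix $G$ of matching size,
$\E\sup_{x\in K,t\in T}\ip{Gx}{t}\le C(\rad(K)w(T)+\rad(T)w(K))$~\cite{Chevet}.
\item For each finite-dimensional subspace $Z\subset Y^{**}$, there is a linear map $Z\to Y$ of norm at most $2$ that fixes $Z\cap Y$ (local reflexivity~\cite{LR}).
\end{enumerate}

We measure the size of a body by
$$\Phi(K):=\E\max_{x\in K}\big(\ip gx-\tfrac12|x|^2\big),$$
a localized Gaussian width familiar from constrained least squares~\cite{Chatterjee}. The maximum is attained at the point $\Pi_K(g)$ of $K$ nearest to $g$. Define the matrix $J_K:=\E[\Pi_K(g)g^\top]$. Part (c) of the next lemma adapts Pisier's estimate for the $K$-convexity constant~\cite{Pisier}.

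\begin{lemma}\label{lem:phi}
Let $K\subset\R^p$ be a body.
\begin{enumerate}[(a)]
\item The matrix $J_K$ is symmetric, $0\preceq J_K\preceq I$, and $\tr J_K\le2\Phi(K)$.
\item If $H$ is an orthogonal projection and $0<\tau<1$, then
$$\Phi\big((I-\tau H)^{-1}K\big)\le\Phi(K)+\tau\tr(HJ_K)+\tau^2p/2.$$
\item For every integer $L\ge1$,
\begin{align*}
\E\dist(J_Kg,\,4LK)&\le2^{-L}\sqrt{\Phi(K)},\\
\E h_K\big((I-J_K)g\big)&\le4L\,\Phi(K)+2^{-L}\sqrt{\Phi(K)}\,\rad(K).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_K(g)$ and $\xi=g-\Pi$. The nearest point property gives $h_K(\xi)=\ip\xi\Pi\ge0$, so
\begin{equation}\label{split}
\Phi(K)=\E h_K(\xi)+\tfrac12\E|\Pi|^2.
\end{equation}

(a) The map $\Pi_K$ is $1$-Lipschitz. It is the gradient of the convex function $y\mapsto\max_{x\in K}(\ip yx-|x|^2/2)$. Its derivative is therefore symmetric and between $0$ and $I$ almost everywhere. Gaussian integration by parts gives $J_K=\E\nabla\Pi_K(g)$. Also, $\tr J_K=\E h_K(\xi)+\E|\Pi|^2\le2\Phi(K)$.

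(b) Let $K'=(I-\tau H)^{-1}K$ and $\zeta=(I-\tau H)\xi$. For every $x\in K'$,
$$\ip gx-\tfrac12|x|^2\le h_{K'}(\zeta)+\tfrac12|g-\zeta|^2=h_K(\xi)+\tfrac12|\Pi+\tau H\xi|^2.$$
Expand the square and take expectations, using~\eqref{split}, $\ip\Pi{H\xi}\le\ip\Pi{Hg}$ and $|\xi|\le|g|$.

(c) Bernstein's inequality gives $|f'(0)|\le4L\max_{[-1/4,1/4]}|f|$ for polynomials $f$ of degree at most $L$. By the Hahn--Banach theorem, there is a signed measure $\nu$ on $[-1/4,1/4]$, of total variation at most $4L$, such that $\int f\,d\nu=f'(0)$ for these polynomials. With $g'$ an independent copy of $g$, define
$$(\mathcal Rf)(g)=\int\E_{g'}f\big(\rho g+\sqrt{1-\rho^2}\,g'\big)\,d\nu(\rho).$$
By Mehler's formula, $\mathcal R$ multiplies the Hermite component of degree $j$ by $\int\rho^j\,d\nu$. This number is $1$ for $j=1$ and $0$ for the other $j\le L$. For $j>L$, its modulus is at most $L4^{-L}\le2^{-L-1}$. The degree one component of $\Pi$ is $J_Kg$. Hence $\Delta:=\mathcal R\Pi-J_Kg$ satisfies
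$$\E|\Delta|\le2^{-L-1}(\E|\Pi|^2)^{1/2}\le2^{-L}\sqrt{\Phi(K)}.$$
By convexity and symmetry, $\mathcal R\Pi\in4LK$, which proves the first bound. For the second, note that $(I-J_K)g=\mathcal R\xi+\Delta$, and that $\E h_K(\mathcal R\xi)\le4L\,\E h_K(\xi)\le4L\Phi(K)$.
\end{proof}

The next lemma assigns the directions to the two bodies. It is the only step of the construction that uses entropy.

\begin{lemma}\label{lem:assign}
Let $\alpha>1$ and $r>0$. Suppose that the bodies $K,T$ satisfy $\ve_m(K,T)\le r^{1+\alpha}(m+1)^{-\alpha}$ for all $m\ge0$, and put $M=\Phi(K)+\Phi(T)$. Then some orthogonal projection $H$ satisfies
$$\tr(HJ_K)+\tr\big((I-H)J_T\big)\le C_\alpha\big(r+\sqrt{Mr}\big).$$
\end{lemma}

\begin{proof}
Let $H$ project onto the span of the eigenvectors of $J_K-J_T$ with negative eigenvalue. The left side then equals the first expression in (T2) for the pair $J_T,J_K$. So it is at most $\sum_k\sqrt{s_k}$, where $s_k=s_k(J_TJ_K)\le1$. We claim that for all $k\le p$ and $L\ge1$,
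\begin{equation}\label{singular}
k\,s_k\le64L^2\,\ve_{\lfloor k/128\rfloor}(K,T)+8\eta,\qquad\text{where }\eta:=3\cdot10^4\cdot2^{-L}M.
\end{equation}

Assume $s_k>0$. Choose orthonormal systems $(u_i)$ and $(v_i)$ with $J_TJ_Ku_i=s_iv_i$. For $z\in\R^k$, put
$$a(z)=J_K\sum_{i\le k}\sqrt{s_k/s_i}\,z_iu_i,\qquad b(z)=J_T\sum_{i\le k}\sqrt{s_k/s_i}\,z_iv_i,$$
so that $\ip{a(z')}{b(z)}=s_k\ip{z'}z$. Let $x(z)$ be the point of $4LK$ nearest to $a(z)$, and let $t(z)$ be the point of $4LT$ nearest to $b(z)$. Note that $|t(z)|\le|b(z)|$.

Let $z$ be standard Gaussian. Then $\operatorname{Cov}a(z)\preceq J_K^2$ and $\operatorname{Cov}b(z)\preceq J_T^2$. By (T1) and Lemma~\ref{lem:phi},
$$\E|a(z)|,\ \E|b(z)|\le\sqrt{2M},\qquad\E|a(z)-x(z)|,\ \E|b(z)-t(z)|\le2^{-L}\sqrt M.$$
Let $\Omega\subset\R^k$ be the set where $|z|^2\ge k/2$ and each of these four quantities is at most $100$ times the stated bound on its mean. By the Paley--Zygmund and Markov inequalities, $\Omega$ has Gaussian measure at least $1/12-4/100>1/25$. For $z,z'\in\Omega$,
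\begin{equation}\label{pairing}
\big|\ip{x(z')}{t(z)}-s_k\ip{z'}z\big|\le|x(z')-a(z')|\,|t(z)|+|a(z')|\,|t(z)-b(z)|\le\eta.
\end{equation}
Taking $z'=z$ gives $ks_k/2\le16L^2\ve_0(K,T)+\eta$. This proves~\eqref{singular} for $k<128$.

Now let $k\ge128$ and $m=\lfloor k/128\rfloor$, and suppose that~\eqref{singular} fails. Then $K$ is covered by $2^m$ sets of $h_T$-diameter at most $\ve$, where $16L^2\ve+2\eta<ks_k/4$. Partition $\Omega$ according to the first of these sets that contains $x(z)/(4L)$. If $z$ and $z'$ lie in the same class, then~\eqref{pairing} gives $s_k\ip{z-z'}z<ks_k/4$, and so $\ip{z'}z\ge|z|^2/2$. Each class therefore lies in a half-space of Gaussian measure at most $e^{-|z|^2/8}\le e^{-k/16}$. It follows that $1/25\le2^me^{-k/16}\le e^{-7}$, a contradiction. This proves~\eqref{singular}.

For $u:=k/r>1$, apply~\eqref{singular} with $L=\lceil3\log_2u\rceil$ to obtain
$$\sqrt{s_k}\lesssim(1+\log u)\,u^{-(1+\alpha)/2}+u^{-2}\sqrt{M/r}\lesssim\big(1+\sqrt{M/r}\big)u^{-\beta},$$
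where $\beta=\min\{2,(3+\alpha)/4\}>1$. For $k\le r$, use $s_k\le1$. The lemma follows because
$$\sum_{k\ge1}\min\{1,(k/r)^{-\beta}\}\le r\int_0^\infty\min\{1,u^{-\beta}\}\,du\lesssim r.$$
\end{proof}

We can now inflate the two bodies.

\begin{lemma}\label{lem:inflate}
Let $\alpha>1$ and $n\ge1$, and suppose that $\ve_m(K,T)\le(m+1)^{-\alpha}$ for all $m\ge0$. Then there are matrices $U,V$ with $V^\top U=n^{1+\alpha}I$ such that
$$\Phi(UK)+\Phi(VT)\lesssim n,\qquad\rad(UK)+\rad(VT)\lesssim n^{1+\alpha}.$$
\end{lemma}

\begin{proof}
With $C_\alpha$ from Lemma~\ref{lem:assign}, fix $\Lambda\ge1$, depending only on $\alpha$, such that $C_\alpha(1+\sqrt\Lambda)+1\le\Lambda/(1+\alpha)$. Since $\alpha>1$, we can choose $0<r_0\le1/(4\Lambda)$ with
$$r_0^{(1+\alpha)/2}\big(w(K)+w(T)\big)\le r_0.$$
Choose $0<\tau\le\min\{1/2,r_0/p\}$ so that the sequence $r_j=r_0(1-\tau)^{-j/(1+\alpha)}$ takes the value $n$. We construct $U_j,V_j$ such that
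$$V_j^\top U_j=r_j^{1+\alpha}I,\qquad M_j:=\Phi(U_jK)+\Phi(V_jT)\le\Lambda r_j.$$
Since $\Phi\le w$, we may start with $U_0=V_0=r_0^{(1+\alpha)/2}I$.

Given $U_j$ and $V_j$, we have $\ve_m(U_jK,V_jT)=r_j^{1+\alpha}\ve_m(K,T)$. So Lemma~\ref{lem:assign} applies to this pair with $r=r_j$, and supplies a projection $H$. Put
$$U_{j+1}=(I-\tau H)^{-1}U_j,\qquad V_{j+1}=\big(I-\tau(I-H)\big)^{-1}V_j.$$
The identity $(I-\tau H)(I-\tau(I-H))=(1-\tau)I$ gives $V_{j+1}^\top U_{j+1}=r_{j+1}^{1+\alpha}I$. By Lemma~\ref{lem:phi}(b),
$$M_{j+1}\le\Lambda r_j+\tau C_\alpha(1+\sqrt\Lambda)r_j+\tau^2p\le\Lambda r_j\Big(1+\frac\tau{1+\alpha}\Big)\le\Lambda r_{j+1}.$$
We stop when $r_j=n$.

To bound the radii, take the last index $j$ with $\Lambda r_j\le1/4$. Then $r_j\ge1/(8\Lambda)$. A body that contains a unit vector has $\Phi\ge\sqrt{2/\pi}-1/2>1/4$, so both radii are at most $1$ at step $j$. Each later step multiplies them by at most $(1-\tau)^{-1}$. The final radii are thus at most $(n/r_j)^{1+\alpha}\le(8\Lambda n)^{1+\alpha}$.
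\end{proof}

\begin{lemma}\label{lem:subspace}
Suppose that $\Phi(K)\le m$, where $m\ge1$. Then there is a subspace of codimension at most $Cm$ in which every subspace $E$ satisfies
$$\rad(K\cap E)\le\sqrt m,\qquad\rad(P_EK)\le Cm,\qquad w(P_EK)\le Cm\log(2+\rad(K)).$$
\end{lemma}

\begin{proof}
The body $K_0=\{x\in K:|x|\le\sqrt m\}$ has $w(K_0)\le\Phi(K)+m/2$. By (T3), there is a subspace $E_1$ of codimension at most $Cm$ with $\rad(K_0\cap E_1)<\sqrt m$. By convexity, $\rad(K\cap E_1)<\sqrt m$ as well.

Apply (T4) in the span of $K$, with $K$ as unit ball. It gives a projection $Q$ of this span with $\dim\ker Q\le Cm$ and $QK\subset C\sqrt m\,(K\cap E_1)$. Let $E_2$ be the orthogonal complement of $\ker Q$ in $\R^p$. For $E\subset E_2$ and $x\in K$, we have $|P_Ex|=|P_EQx|\le Cm$.

Let $E_3$ be spanned by the eigenvectors of $J_K$ with eigenvalue at most $1/2$. Its codimension is at most $4m$, by Lemma~\ref{lem:phi}(a). For $E\subset E_3$, we have $P_E\preceq4(I-J_K)^2$, so (T1) gives $w(P_EK)\le2\E h_K((I-J_K)g)$. Now use Lemma~\ref{lem:phi}(c) with $L=\lceil\log_2(2+\rad(K))\rceil$. The required subspace is $E_1\cap E_2\cap E_3$.
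\end{proof}

The last lemma is the finite-dimensional form of the theorem.

\begin{lemma}\label{lem:finite}
Under the assumptions of Lemma~\ref{lem:inflate}, there are subspaces $E',E''$ of codimension at most $C_\alpha n$, and a matrix $W$ of rank at most $C_\alpha n$, such that for all $x\in K$ and $t\in T$,
\begin{align}
|\ip xt|&\lesssim n^{1/2-\alpha}\qquad\text{if }x\in E'\text{ or }t\in E'',\label{sections}\\
|\ip{x-Wx}t|&\lesssim n^{1/2-\alpha}\log(n+1).\label{linear}
\end{align}
\end{lemma}

\begin{proof}
Take $U,V$ from Lemma~\ref{lem:inflate}. Let $E$ be the intersection of the subspaces that Lemma~\ref{lem:subspace} gives for $UK$ and $VT$, and write $P=P_E$. If $x\in K$, $t\in T$ and $Ux\in E$, then
$$n^{1+\alpha}|\ip xt|=|\ip{Ux}{PVt}|\lesssim\sqrt n\cdot n.$$
The case $Vt\in E$ is symmetric. This proves~\eqref{sections} with $E'=U^{-1}E$ and $E''=V^{-1}E$.

The bodies $K'=PUK$ and $T'=PVT$ have radii $\lesssim n$ and Gaussian widths $\lesssim n\log(n+1)$. Let $G,G'$ be independent standard Gaussian $n\times p$ matrices, and put $G_\pm=(G\pm G')/\sqrt2$. These are again independent standard Gaussian matrices, and $G^\top G-G'^\top G'=G_+^\top G_-+G_-^\top G_+$. With suprema over $x\in K'$ and $t\in T'$, Jensen's inequality and (T5) give
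\begin{align*}
\E\sup\ip{(G^\top G-nI)x}t&\le2\,\E\sup\ip{G_+x}{G_-t}\\
&\le C\,\E\big[\rad(G_+K')\,w(T')+w(G_+K')\rad(T')\big].
\end{align*}
By (T5) again, $\E\rad(G_+K')\le C(\sqrt n\rad(K')+w(K'))\lesssim n^{3/2}$. By rotation invariance, $\E w(G_+K')\le\sqrt n\,w(K')$. So the display is $\lesssim n^{5/2}\log(n+1)$. Fix a realization of $G$ that meets this bound, and put
$$W=U^{-1}\big(I-P+n^{-1}PG^\top GP\big)U.$$
Then $n^{1+\alpha}\ip{x-Wx}t=\ip{(I-n^{-1}G^\top G)PUx}{PVt}$, which proves~\eqref{linear}.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:converse}.}
We return to $K=S(F-F)$, which is convex, symmetric and totally bounded. Given $t_1,\dots,t_n\in Y^*$, we may measure the values $t_i(Sx)$ and return $Sx'$ for any $x'\in F$ consistent with them. Hence
\begin{equation}\label{gelfand}
\edet_n\le\sup\{\|y\|:\ y\in K,\ t_1(y)=\dots=t_n(y)=0\}.
\end{equation}

(i) Let $m=\lfloor\log_2n\rfloor$, and cover $K$ by $2^m$ sets of diameter at most $\ve=2(m+1)^{-\alpha}$. Choose a point $y_i$ in each set and a norming functional $t_i$ for it. If $y$ lies in the $i$th set and $t_i(y)=0$, then $\|y_i\|=t_i(y_i-y)\le\ve$. Thus $\|y\|\le2\ve$, and~\eqref{gelfand} applies.

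The quantities in (ii) and (iii) are non-increasing in $n$ and at most $1$. So it suffices to prove the stated bounds with the index $\lceil C_\alpha n\rceil$ on the left side.

(ii) Fix $\eta>0$. Norming functionals for a fine net of $K$ give a linear contraction $R:Y\to\ell_\infty^p$ with $\|y\|\le\|Ry\|_\infty+\eta$ on $K$. Apply Lemma~\ref{lem:finite} to the closure of $RK$ and the unit ball of $\ell_1^p$. In~\eqref{gelfand}, use functionals whose common kernel is $R^{-1}E'$. The resulting error is at most $C_\alpha n^{1/2-\alpha}+\eta$.

Next, let $K_0\subset K$ be the absolutely convex hull of a finite $\eta$-net, and let $Y_0$ be its span. Apply Lemma~\ref{lem:finite} to $K_0$ and $T=B_{Y_0^*}$. The annihilator $Z\subset Y_0$ of $E''$ has dimension at most $C_\alpha n$. For $y\in K_0$, its distance from $y$ in the norm of $Y$ is $\sup_{t\in T\cap E''}t(y)\lesssim n^{1/2-\alpha}$. Letting $\eta\to0$ proves both bounds in (ii).

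(iii) For a finite-dimensional subspace $X_0\subset X$, apply~\eqref{linear} to $S(B_{X_0})$ and the dual unit ball of $S(X_0)$. This gives an operator $L_{X_0}:X_0\to Y$ of rank at most $k=\lceil C_\alpha n\rceil$ with
$$\|S|_{X_0}-L_{X_0}\|\le\eta:=C_\alpha n^{1/2-\alpha}\log(n+1).$$
Order the subspaces $X_0$ by inclusion, and take pointwise weak$^*$ limits along an ultrafilter that contains all tails of this order. We obtain a linear map $L:X\to Y^{**}$ with $\|S-L\|\le\eta$. Its rank is at most $k$, because all determinants $\det(\ip{Lx_i}{t_j})$ of size $k+1$ vanish in the limit.

Let $y_1,\dots,y_N$ be an $\eta$-net of $S(B_X)$. Let $R$ be the map given by (T6) for the span of this net and the range of $L$. If $x\in B_X$ and $\|Sx-y_i\|\le\eta$, then
$$\|Sx-RLx\|\le\|Sx-y_i\|+\|R(y_i-Lx)\|\le5\eta.$$
Hence $a_k(S)\le5\eta$. \qed

\subsection{Proof of Theorem~\ref{thm:gain}.}
The first assertion follows from Theorems~\ref{thm:entropy} and~\ref{thm:converse} after rescaling $S$. Suppose that $\rate(\eran)=\alpha>1$. Applying the first assertion to a multiple of $S$, with any exponent $\alpha'\in(1,\alpha)$, gives $\rate(\edet)\ge\alpha'-1/2$. Thus $\gain(\alpha)\le1/2$. For $\alpha\le1$, the bound $\gain(\alpha)\le\alpha$ holds because rates are non-negative.

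Each example in Theorem~\ref{thm:examples} has $\rate(\eran)\ge\alpha$. If this inequality were strict, we could apply the first assertion with some exponent $\alpha'>\alpha$. In all three cases, that would contradict the lower bound on $\edet_n$. Hence $\rate(\eran)=\alpha$. The same lower bounds give $\rate(\edet)=0$ for $\alpha\le1$, and $\rate(\edet)\le\alpha-1/2$ for $\alpha>1$. This proves~\eqref{answer}. \qed

\end{document}
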